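# A short proof of the parameters of line Hermitian Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinali and Giuzzi determined the length, dimension and minimum distance of the line Hermitian Grassmann codes by a long case analysis. We give a short, self-contained proof, valid for all $q$ and all $m\ge4$. Completing the square in a character sum gives an exact formula for the weight of every codeword. Elementary inequalities then give the minimum distance, the dimension, and all words of minimum weight.

## 1. Introduction

Let $F=\mathbb F_{q^2}$, $\bar z=z^q$ and $\operatorname{Tr}z=z+\bar z$. Let $V$ be an $F$-space of dimension $m\ge 4$ with a non-degenerate Hermitian form $h$, linear in the first argument. We write $h(x)=h(x,x)$, and $\perp$ always refers to $h$. A *line* is a 2-dimensional subspace. It is *totally isotropic* if $h$ vanishes identically on it.

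The *line Hermitian Grassmann code* $\mathcal C$ is the projective code defined by the Plücker images of the totally isotropic lines. Explicitly, fix a basis $x_L,y_L$ of each such line $L$. The codewords are the vectors $(\varphi(x_L,y_L))_L$, where $\varphi$ runs over the alternating bilinear forms on $V$. The weight $\operatorname{wt}(\varphi)$ is the number of totally isotropic lines on which $\varphi$ is not identically zero.

**Theorem 1** (Cardinali–Giuzzi [1, 2]). *Put $I_j=(q^j+(-1)^{j-1})(q^{j-1}-(-1)^{j-1})$. Then $\mathcal C$ is an $[N,K,d_{\min}]$ code with*

$$
N=\frac{I_mI_{m-2}}{(q^2-1)^2(q^2+1)},\qquad K=\binom m2,\qquad
d_{\min}=\begin{cases}
q^{4m-12}-q^{2m-6}& m=4,6,\\
q^{4m-12}& m\ge 8\text{ even},\\
q^{4m-12}-q^{3m-9}& m\text{ odd}.
\end{cases}
$$

### Previous work

The only earlier proof we know is that of [1], together with its corrigendum [2]. The later paper [3] and the recent survey in [4] quote the theorem from that work.

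That proof divides the isotropic points into three classes and bounds the class sizes, rank by rank, using fixed points of semilinear maps. Each of $m=4,\dots,10$ needs individual computations. For $m=5$, the corrected proof [2] classifies fixed-point configurations and uses classifications of intersections of Hermitian curves and surfaces. The value of $K$ is taken from Blok–Cooperstein [5] and Cardinali–Pasini [6].

The minimum weight words for $m\neq5$ are described in [1]. For $m=5$, the corrigendum [2] exhibits additional ones but does not state a classification.

### What is new

Given an alternating form $\varphi$, define $f\colon V\to V$ by

$$\varphi(x,y)=h(x,fy).$$

Then $f$ is additive and $f(cy)=\bar c f(y)$, so $f^2$ is $F$-linear. The kernel of $f$ is the radical $R$ of $\varphi$. The image of $f$ lies in $R^\perp$, and so equals $R^\perp$ by dimension. Put

$$
k=\dim R,\qquad d_\lambda=\dim\ker(f^2+\lambda)\quad(\lambda\in\mathbb F_q),\qquad d=d_0,\qquad
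\sigma=\sum_{\lambda\in\mathbb F_q^*}\big((-q)^{d_\lambda}-1\big).
$$

Our main contribution is the following identity, which replaces all the geometric estimates.

**Theorem 2.** *For every alternating form $\varphi$,*

$$
\frac{\operatorname{wt}(\varphi)}{q^{2m-8}}=\frac{q^{2m}-q^{2k}}{q^4-1}+\frac{(-q)^m-(-q)^{d}}{q+1}-\frac{q\,\sigma}{q^2-1}. \tag{1}
$$

The deduction of Theorem 1 from (1) also settles the cases of equality. Let $r=2\lfloor m/2\rfloor$, the largest possible rank of $\varphi$. We say that $\varphi$ has

* **type I** if it has rank 2, and $\dim(R\cap R^\perp)$ is $2$ for $m$ even and $1$ for $m$ odd;
* **type II** if $d_\lambda=r$ for some $\lambda\in\mathbb F_q^*$.

Section 5 describes type II in terms of commuting polarities.

**Theorem 3.** *The minimum weight words are given exactly by the forms of type II if $m=4,6$, by those of types I and II if $m=5$, and by those of type I if $m\geq7$.*

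To our knowledge, Theorem 2 and the completeness of the list for $m=5$ are new.

Some ingredients are borrowed. The map $f$ and the extremal examples appear in [1, 2]. Bounding weights through eigenspace dimensions was used for the symplectic codes in [7]. Counting solutions of Hermitian matrix equations by character sums is classical; see Carlitz and Hodges [8]. No result of these papers is assumed.

Besides basic linear algebra, we use only these textbook facts:

* The trace $F\to\mathbb F_q$ is onto, and the norm $z\mapsto z\bar z$ maps $F^*$ onto $\mathbb F_q^*$ with fibres of size $q+1$.
* Every Hermitian form over $F$ has a diagonal Gram matrix with entries $0$ and $1$.
* Alternating forms have even rank.
* A non-trivial character of a finite abelian group has sum zero.

## 2. Proof of the weight formula

Fix a non-trivial additive character $\chi$ of $\mathbb F_q$. Then $\sum_{z\in F}\chi(z\bar z)=1-(q+1)=-q$. Let $g$ be a Hermitian form on a $j$-dimensional space $U$, with radical of dimension $t$. Diagonalising $g$ gives

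$$
\sum_{x\in U}\chi(g(x,x))=(-q)^{j-t}q^{2t}=(-q)^{j+t}. \tag{2}
$$

**Step 1: the weight as a character sum.** Let $\mathcal P$ be the set of pairs $(x,y)\in V^2$ with $h(x)=h(y)=h(x,y)=0$, and put

$$S(\varphi)=\sum_{(x,y)\in\mathcal P}\chi(\operatorname{Tr}\varphi(x,y)).$$

Only pairs with $\varphi(x,y)\ne0$ contribute to $S(0)-S(\varphi)$. These are the ordered bases of the lines counted by $\operatorname{wt}(\varphi)$. On each such line, $\varphi$ takes every value $c\in F^*$ on exactly $|\mathrm{SL}_2(F)|=q^2(q^4-1)$ ordered bases. Since $\sum_{c\in F^*}(1-\chi(\operatorname{Tr}c))=q^2$, we get

$$S(0)-S(\varphi)=q^4(q^4-1)\operatorname{wt}(\varphi). \tag{3}$$

**Step 2: removing the constraint.** Let $M=\begin{pmatrix}a&c\\ \bar c&b\end{pmatrix}$, with $a,b\in\mathbb F_q$ and $c\in F$, run over the $q^4$ Hermitian $2\times2$ matrices. Put

$$H_M(x_1,x_2)=\sum_{i,j}M_{ij}\,h(x_i,x_j)=a\,h(x_1)+b\,h(x_2)+\operatorname{Tr}\big(c\,h(x_1,x_2)\big).$$

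The $\mathbb F_q$-linear functional $M\mapsto H_M(x_1,x_2)$ is zero exactly when $(x_1,x_2)\in\mathcal P$. Hence

$$
q^4S(\varphi)=\sum_M G(M),\qquad\text{where}\quad
G(M)=\sum_{x_1,x_2\in V}\chi\big(H_M(x_1,x_2)+\operatorname{Tr}\varphi(x_1,x_2)\big).
$$

**Step 3: completing the square.** For $M=0$, the sum over $x_1$ vanishes unless $x_2\in R$. So $G(0)=q^{2m}q^{2k}$.

Now let $M\ne0$. Diagonalise it as $M=P\operatorname{diag}(1,\lambda)\bar P^{\mathsf T}$ with $P$ invertible. After rescaling the second column of $P$ and adjusting $\lambda$, we may assume $\det P=1$. Then $\lambda=\det M$. The substitution $(x,y)=(x_1,x_2)P$ gives

$$H_M(x_1,x_2)=h(x)+\lambda h(y),\qquad \varphi(x_1,x_2)=\varphi(x,y).$$

The argument of $\chi$ therefore becomes

$$h(x)+\lambda h(y)+\operatorname{Tr}h(x,fy)=h(x+fy)+g(y,y),$$

where $g$ is the Hermitian form $g(y,z)=\lambda h(y,z)-h(fz,fy)$. Since

$$h(fz,fy)=\varphi(fz,y)=-\varphi(y,fz)=-h(y,f^2z),$$

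we have $g(y,z)=h(y,(f^2+\lambda)z)$. Thus the radical of $g$ has dimension $d_\lambda$. Applying (2), first to the sum over $x$ and then to the sum over $y$, we obtain

$$G(M)=(-q)^m(-q)^{m+d_\lambda}=q^{2m}(-q)^{d_\lambda}.$$

**Step 4: summing over $M$.** The equation $ab-c\bar c=\lambda$ has $(q-1)q^2$ solutions with $a\neq0$. With $a=0$, it has $q(q+1)$ solutions if $\lambda\ne0$, and $q$ solutions if $\lambda=0$. So each non-zero determinant occurs $q(q^2+1)$ times, and $(q-1)(q^2+1)$ non-zero matrices have determinant $0$. Therefore

$$
q^{4-2m}S(\varphi)=q^{2k}+(q^2+1)\Big((q-1)(-q)^{d}+q(\sigma+q-1)\Big).
$$

This also holds for the zero form, which has $k=d=m$ and $\sigma=0$. Subtracting the two identities and using (3) gives (1). ∎

## 3. The minimum distance and the minimum weight words

Let $w$ be the weight that (1) assigns to $(k,d,\sigma)=(m-2,r,0)$, namely

$$
w=\begin{cases}q^{4m-12}& m\text{ even},\\ q^{4m-12}-q^{3m-9}& m\text{ odd}.\end{cases}
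$$

Then (1) can be rewritten as

$$
\frac{\operatorname{wt}(\varphi)-w}{q^{2m-8}}
=\frac{q^{2m-4}-q^{2k}}{q^4-1}+\frac{(q-1)\big(q^r-(-q)^d\big)-q\sigma}{q^2-1}. \tag{4}
$$

### The two types

*Type I.* Choose independent orthogonal vectors $u,v$ with $h(u)=0$ and $h(v)=m-r\in\{0,1\}$. This is possible because $m\ge4$. The form

$$\varphi(x,y)=h(x,u)h(y,v)-h(x,v)h(y,u)$$

has $R^\perp=\langle u,v\rangle$, so it has type I. Every form of type I arises in this way: a form of rank 2 is determined by its radical up to a scalar, and the scalar can be absorbed into $u$.

Here $fy=h(v,y)u-h(u,y)v$, so $fu=0$ and $fv=h(v)u$. Thus $f^2$ is nilpotent of rank $m-r$. Hence $(k,d,\sigma)=(m-2,r,0)$, and every form of type I has weight $w$.

*Type II.* In orthonormal coordinates, take

$$\varphi(x,y)=\sum_{i=1}^{r/2}(x_{2i-1}y_{2i}-x_{2i}y_{2i-1}).$$

Then $f^2$ is $-1$ on the first $r$ coordinates, and $0$ on the last coordinate if $m$ is odd. So $d_1=r$, and forms of type II exist. Every form of type II has $d\le m-r\le1$.

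### The lower bound

Let $\varphi\ne0$. Then $k\le m-2$, $k\equiv m \pmod 2$ and $k\le d$.

Let $e$ be the sum of those $d_\lambda$, with $\lambda\neq0$, that are even. Then

$$e\text{ is even},\qquad d+e\le m,\qquad \sigma\le q^e-1. \tag{5}$$

The first inequality holds because the eigenspaces of $f^2$ are independent. The second holds because an odd $d_\lambda$ contributes negatively to $\sigma$, and $(q^i-1)+(q^j-1)<q^{i+j}-1$ for $i,j>0$. This also shows that $\sigma=q^e-1$ only if at most one $d_\lambda$ with $\lambda\ne0$ is non-zero.

**Case 1: $d\ge2$.** If $d$ is even, then $d+e\le r$ by (5), so

$$q\sigma\le q(q^{r-d}-1)\le q^d(q^{r-d}-1)=q^r-(-q)^d.$$

The second inequality is strict unless $d=r$. If $d$ is odd, then $e\le m-3$, so

$$q\sigma<q^{m-2}<q^r-(-q)^d.$$

In both cases $q^r-(-q)^d\geq0$. Since $q-1\ge1$ and $k\le m-2$, both terms on the right of (4) are non-negative. Hence $\operatorname{wt}(\varphi)\ge w$.

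Equality forces $k=m-2$ and $d=r$. As $d-k=\dim(\ker f\cap\operatorname{im}f)=\dim(R\cap R^\perp)$, equality holds exactly for type I.

**Case 2: $d\le1$.** By parity, $k=m-r\in\{0,1\}$. Also $d=k$, since $f$ is bijective when $k=0$. By (5) we have $\sigma\le q^r-1$, with equality exactly for type II. For both values of $k$,

$$(q-1)\big(q^r-(-q)^k\big)-q(q^r-1)=q^{2k}-q^r.$$

So (4) gives

$$
\frac{\operatorname{wt}(\varphi)-w}{q^{2m-8}}\ \ge\ \Delta_m:=\frac{q^{2m-4}-q^{2k}}{q^4-1}-\frac{q^r-q^{2k}}{q^2-1},
$$

with equality exactly for type II. Now

$$
\Delta_4=1-(q^2+1)=-q^2,\qquad \Delta_5=q^2-q^2=0,\qquad \Delta_6=(q^4+1)-(q^4+q^2+1)=-q^2.
$$

For $m\ge7$, the first fraction in $\Delta_m$ is at least $q^{2m-8}\ge q^r$, and the second is less than $q^r$. Thus $\Delta_m>0$.

**Conclusion.** The least value of $\operatorname{wt}(\varphi)$ over non-zero forms $\varphi$ is:

* $w-q^{2m-6}$ for $m=4,6$, attained exactly by type II;
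* $w$ for $m=5$, attained exactly by types I and II;
* $w$ for $m\ge7$, attained exactly by type I.

These values are positive. This proves the formula for $d_{\min}$, and Theorem 3. ∎

## 4. Dimension and length

We have shown that every non-zero alternating form gives a non-zero codeword. Hence $K$ is the dimension of the space of alternating forms, which is $\binom m2$.

Let $U$ be a non-degenerate Hermitian space of dimension $j$. By (2), its number of non-zero isotropic vectors is

$$
\frac1q\sum_{a\in\mathbb F_q}\sum_{x\in U}\chi(a\,h(x))-1=\frac{q^{2j}+(q-1)(-q)^j}{q}-1=I_j .
$$

We now count the ordered bases $(x,y)$ of totally isotropic lines of $V$. There are $I_m$ choices for $x$. Since $x^\perp/\langle x\rangle$ is non-degenerate of dimension $m-2$, there are then $q^2I_{m-2}$ choices for $y$. Each line has $(q^4-1)(q^4-q^2)$ ordered bases, so

$$N=\frac{I_mI_{m-2}}{(q^2-1)^2(q^2+1)}.$$

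This completes the proof of Theorem 1. ∎

## 5. Remarks

**Geometric meaning of type II.** A form $\varphi$ has type II if and only if it has rank $r$, $V=R\oplus R^\perp$, and the polarities of $\mathrm{PG}(R^\perp)$ defined by $h$ and $\varphi$ commute.

To see this, note that an $r$-dimensional eigenspace of $f^2$ with non-zero eigenvalue lies in $\operatorname{im}f=R^\perp$ and meets $R$ trivially. So type II implies the first two conditions. Under those conditions, both forms are non-degenerate on $R^\perp$, and $f$ induces the product of their polarities. The polarities are involutions, so they commute exactly when $f^2$ is a scalar $\mu\neq0$ on $R^\perp$. Such a scalar lies in $\mathbb F_q$, because $\mu f=f^3=\bar\mu f$ on $R^\perp$.

For $m\ne5$, Theorem 3 is therefore the characterisation given in [1].

**A numerical check.** For $(m,q)=(5,2)$, formula (1) gives the following values.

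| $(k,d,\sigma)$ | $(3,4,0)$ | $(1,1,15)$ | $(3,3,3)$ | $(1,2,0)$ | $(1,1,0)$ | $(3,5,0)$ |
|---|---|---|---|---|---|---|
| weight | 192 | 192 | 216 | 224 | 232 | 256 |

These are the five non-zero weights found by exhaustive computation in [1].
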